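\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\red}{/\!\!/}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\tr}{\operatorname{tr}}

\title{The smooth $Sl_2$-Hilbert schemes of symplectic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all representations $V$ of $Sl_2$ for which the invariant Hilbert scheme of the zero fibre of the moment map on $V\oplus V^*$ is smooth. Besides the multiples of $\C^2$, treated by Becker and Terpereau, there are exactly three: binary quadrics, cubics and quartics. For these three the Hilbert scheme is a symplectic resolution. We also decide whether the orbit component is smooth for every $V$ other than the binary quintics. This gives two further infinite series of resolutions.
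\end{abstract}

\maketitle

\section{Introduction}

Let a complex reductive group $G$ act on an affine variety $X$. The invariant Hilbert scheme $\HH(X)$ of Alexeev and Brion \cite{AB} parameterises the $G$-stable closed subschemes of $X$ whose coordinate ring has the same multiplicities as that of a general fibre of $X\to X\red G$. It comes with a projective morphism $\eta\colon\HH(X)\to X\red G$, which is birational on one irreducible component, the \emph{orbit component} $\MM(X)$. So both $\HH(X)$ and $\MM(X)$ are candidates for a canonical resolution of $X\red G$.

Becker \cite[Thm 1.1]{Be2} considered the zero fibre $X$ of the moment map of $Sl_2$ on the symplectic double of $(\C^2)^{\oplus3}$. She determined $\HH(X)$ and proved that it is smooth and connected. Terpereau \cite[Thm B, Prop.~C]{Te2} extended this to any number of copies of $\C^2$, and obtained resolutions for the defining representations of several other classical groups \cite{Te1,Te2}. Lehn and Terpereau \cite{LT} gave examples for $SO_3$ and $Gl_3$ in which $\HH(X)$ is reducible and $\MM(X)$ is smooth. For finite groups the orbit component can be singular, see for instance \cite{Ke}.

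Becker asks under which conditions an invariant Hilbert scheme is smooth and resolves the quotient. We answer this question for the symplectic doubles of all representations of $Sl_2$.

\vspace{1em}

From now on $G=Sl_2$ and $V_d=\C[x,y]_d$. Let $V$ be a finite-dimensional $G$-module, let $\mu\colon W=V\oplus V^*\to\mathfrak g^*$ be the moment map, and let $X=\mu^{-1}(0)$ be its scheme-theoretic zero fibre. We assume
\begin{equation}\label{standing}
V^G=0\qquad\text{and}\qquad V\neq 0,\ V_1,\ 2V_1 .
\end{equation}
Then $X$ is reduced and irreducible (Proposition \ref{genfib}).

\begin{thm}\label{main}
The invariant Hilbert scheme $\HH(\mu^{-1}(0))$ is smooth if and only if $V$ is one of
$$mV_1\ (m\geq3),\qquad V_2,\qquad V_3,\qquad V_4 .$$
In these cases it is also connected, and it is the following resolution of $\mu^{-1}(0)\red Sl_2$:
\begin{enumerate}
\item for $mV_1$, the variety $\{(A,U)\in\Lambda^2\C^{2m}\times\Grass_{iso}(2,\C^{2m})\mid A\in\Lambda^2U\}$;
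\item for $V_2$ and $V_3$, the minimal resolution of the surface singularity $A_1$ and $A_3$, respectively;
\item for $V_4$, the Hilbert scheme $\Hilb^3_0(\C^2)$ of three points with barycentre $0$.
\end{enumerate}
\end{thm}

The description in (1) is the result of Becker ($m=3$) and Terpereau. That resolution is not symplectic. The resolutions in (2) and (3) are the familiar symplectic ones, compare \cite{Be1}. So in these three cases the invariant Hilbert scheme does give a distinguished symplectic resolution, as was hoped for in \cite{Be2}.

One may try to rescue the other cases by discarding all components except the orbit component. This works for two more series.

\begin{thm}\label{orbit}
Let $V\neq V_5$. The orbit component $\MM(\mu^{-1}(0))$ is smooth if and only if $V$ occurs in Theorem \ref{main} or is one of
$$mV_1\oplus V_2\ (m\geq1),\qquad kV_2\ (k\geq2).$$
For these two series $\HH(\mu^{-1}(0))$ is reducible.
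\end{thm}

\begin{rem}
For $V_5$ we prove that the Hilbert scheme is singular, but we do not know whether its orbit component is smooth. The assumptions \eqref{standing} only remove degenerate cases. A trivial summand contributes a factor $\A^2$. For $V_1$ the reduction is a non-reduced point. For $2V_1$ it has two components, and (1) remains true with a disconnected Grassmannian.
\end{rem}

In Section \ref{general} we collect the general facts that we need, and in Section \ref{hilbfct} we determine the Hilbert function. The smooth Hilbert schemes are computed in Section \ref{smoothH} and the two series of smooth orbit components in Section \ref{smoothM}. In Section \ref{sing} we exhibit a singular point in each remaining case. Luna's slice theorem and a passage to submodules reduce this to a few local models. Each general method is followed directly by its applications.

\section{Invariant Hilbert schemes and their covariants}\label{general}

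We refer to \cite{Br} for the general theory. Let $H$ be a reductive group, possibly disconnected, and let $Y$ be an $H$-stable closed subscheme of an $H$-module $W$. For a flat family $\pi\colon Z\to S$ of $H$-stable closed subschemes of $Y$ with finite multiplicities, and an $H$-module $U$, put
$$\F(U)=(\pi_*\OO_Z\otimes U)^H .$$
This sheaf is locally free and is generated by the restrictions of the covariants $W\to U$. The relations between these restrictions, for all $U$, determine $Z$. Equivariant multilinear maps between modules induce $\OO_S$-multilinear maps between the sheaves.

We write the Hilbert function as $h(U)=\operatorname{rk}\F(U)$, always with $h(\C)=1$, and denote the invariant Hilbert scheme by $\HH(Y)$. Its tangent space at a subscheme $Z$ with ideal $I$ is $\Hom^H_{\C[Y]}(I,\C[Z])$. The morphism $\eta$ is an isomorphism over any open set over which $Y\to Y\red H$ is flat with Hilbert function $h$ \cite[Prop.~3.15]{Br}.

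\begin{lem}\label{graph}
Let $W=W'\oplus W''$. The subschemes which are embedded into $W'$ by the projection form an open subscheme of $\HH(W)$. It is the total space of the vector bundle $\F(W'')$ over $\HH(W')$.
\end{lem}

\begin{proof}
The condition says that $\F(W'')$ is generated by covariants of $W'$, so it is open. A family satisfying it is the graph of an equivariant map from its image in $W'$ to $W''$.
\end{proof}

\begin{lem}\label{lattice}
Let $R$ be a noetherian $\C$-algebra contained in a field $\Bbbk$, and let $w\in Y(\Bbbk)$ have a closed orbit with Hilbert function $h$. Let $\Lambda(U)\subset U\otimes\Bbbk$ be the $R$-span of the values at $w$ of all covariants $W\to U$. Assume that $\Lambda(\C)=R$ and that $\Lambda(U)$ is generated by $h(U)$ elements for every irreducible $U$. Then there is a morphism $\Spec R\to\HH(Y)$ which sends the generic point to $Hw$ and under which $\F(U)$ pulls back to $\Lambda(U)$.
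\end{lem}

\begin{proof}
The $\Lambda(U)$ are the modules of covariants of the image of $R\otimes\C[Y]\to\Bbbk[Hw]$. Since $\Lambda(U)$ spans a $\Bbbk$-vector space of dimension $h(U)$, its $h(U)$ generators form a basis. So this image is the coordinate ring of a flat family.
\end{proof}

Let $K$ be the kernel of the action on $W$; it will always be finite. We call a point and its orbit \emph{regular} if the orbit is closed and the stabiliser is $K$. If $Y$ contains regular points, we take for $h$ the Hilbert function of $H/K$. By Luna's theorem \cite{Lu} the regular orbits then form an open subset of $\HH(Y)$. Its reduced closure is $\MM(Y)$. On a regular orbit, evaluation at a point identifies $\F(U)$ with $U$ for every $H/K$-module $U$. If $Y$ is $W$ or the zero fibre of a moment map, then $Y$ is smooth at every regular point $w$, and $\HH(Y)$ is smooth at $Hw$ with tangent space $T_wY/\mathfrak hw$.

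For $G=Sl_2$ we write $\F_d=\F(V_d)$ and $\Lambda_d=\Lambda(V_d)$. A covariant with values in $V_d$ has \emph{order} $d$. Multiplication of forms makes $\bigoplus\F_d$ and $\bigoplus\Lambda_d$ graded algebras. Every covariant is a linear combination of iterated transvectants
$$(f,g)_r=\sum_{i=0}^r(-1)^i\binom ri\,\partial_x^{r-i}\partial_y^if\cdot\partial_x^i\partial_y^{r-i}g .$$
For $V=\bigoplus V_{d_i}$ we identify $V^*$ with $V$ so that $\mu=\sum_i(f_i,g_i)_{d_i-1}\in V_2$.

\section{The general fibre and the Hilbert function}\label{hilbfct}

Let $T\subset G$ be the diagonal torus. The kernel $K$ of the action on $V$ is $\{\pm1\}$ if all $d_i$ are even and trivial otherwise.

Suppose that $v\in V$ has a closed orbit with stabiliser $H$. Let $N$ be an $H$-stable complement of $\mathfrak gv$, the \emph{slice} at $v$, and let $X_N\subset N\oplus N^*$ be the zero fibre of the moment map of $H$. By \cite{Lu} there is a saturated affine open neighbourhood $S$ of $0\in N$ such that $G\times^HS\to V$, $[g,n]\mapsto g(v+n)$, is the base change of an \'etale map $S\red H\to V\red G$. Put $X_S=X_N\cap(S\times N^*)$. Lifting to cotangent bundles gives
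\begin{equation}\label{luna}
G\times^HX_S\cong X\times_{X\red G}X_S\red H,\qquad\text{with } X_S\red H\to X\red G\text{ \'etale}.
\end{equation}

\begin{prop}\label{genfib}
The scheme $X$ is reduced and irreducible. The general fibre of $X\to X\red G$ is $G/H$, where $H$ is $T$ for $V_2$, cyclic of order $3$ for $V_3$, the quaternion group for $V_4$, and $K$ in all other cases.
\end{prop}

\begin{proof}
For $V_2$ the scheme $X$ is the variety of $3\times2$ matrices of rank at most one. In the other cases $\sum d_i\geq3$, and so $\dim V\geq4$. A non-zero vector with infinite stabiliser has a stabiliser of dimension one and is conjugate to a $T$-invariant or to a sum of highest weight vectors. Such vectors form a subset of codimension at least $2$ in $V$. The fibre of $X\to V$ over $v$ is $(\mathfrak gv)^\perp$, so the part of $X$ over these vectors and over $0$ has dimension less than $2\dim V-3$. The rest is a vector bundle of total dimension $2\dim V-3$. Hence $X$ is an irreducible, generically smooth complete intersection, and therefore reduced.

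It is classical that the general orbit in $V$ is closed with the stated stabiliser, see \cite{PV}. The stabiliser acts trivially on the corresponding slice, so \eqref{luna} gives the general fibre.
\end{proof}

Thus, apart from $V_2$, $V_3$ and $V_4$, the rank of $\F_d$ is $d+1$ if $K$ acts trivially on $V_d$, and $0$ otherwise.

The modules $2V_1$, $V_2$, $V_3$, $V_4$, $V_1\oplus V_2$ and $2V_2$ have polynomial rings of invariants and null cones of the expected dimension. Their quotient maps are therefore flat, and their Hilbert schemes are affine spaces. We use this freely in combination with Lemma \ref{graph}.

\section{Determination of the smooth Hilbert schemes}\label{smoothH}

\subsection{Linear and quadratic forms}\label{linear}

Let $V=mV_1$. Then $W=V_1\otimes E$, where $E=\C^{2m}$ has a non-degenerate symmetric form, and the moment map is
$$Q\colon V_1\otimes E\to V_2,\qquad M=\sum p_i\otimes\alpha_i\longmapsto\sum(\alpha_i,\alpha_j)\,p_ip_j .$$
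We call the covariants $W\to V_1$ given by elements of $E^*$ \emph{coordinates}. They generate $\F_1$ by the first fundamental theorem, so locally two coordinates $p,q$ form a basis. By Lemma \ref{graph} the corresponding open subscheme of $\HH(W)$ consists of the graphs $M=p\otimes\alpha+q\otimes\beta$ over the fibres of the determinant $\delta=(p,q)_1$. Here $U=\langle\alpha,\beta\rangle$ runs through an affine chart of $\Grass(2,E)$. Since $p^2,pq,q^2$ is a basis of $\F_2$, the equation $Q(M)=0$ says that $U$ is isotropic. With $A=\delta\,\alpha\wedge\beta$ we recover Theorem \ref{main}(1).

Let $V=V_2$, with coordinates $u,v$ on $W$ and $\mu=[u,v]$. Then $\F_2$ is a line bundle generated by $u$ and $v$. The locus where $u$ generates consists of the graphs $v=\lambda u$ over the fibres of $\det u$, and likewise for $v$. These two affine planes glue to the total space of $\OO_{\PP^1}(-2)$.

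\subsection{Cubic forms}

\begin{prop}
For $V=V_3$ the scheme $\HH(X)$ is the minimal resolution of the singularity $A_3$.
\end{prop}

\begin{proof}
Put $e_\pm=x^3\pm y^3$. The orbits of the points $(f,g)=(se_+,te_-)$ are dense in $X$, so we identify the covariants of $X$ with their values at these points. The values are fixed by the subgroup of order $3$ of $T$, whose invariants form the ring $\C[e_+,e_-,xy]$. This gives
\begin{equation}\label{series}
\sum_d h(V_d)z^d=\frac{1+z^2+z^4}{(1-z^3)^2}.
\end{equation}
Equivariance under $(x,y)\mapsto(iy,ix)$ shows that the values are also invariant under the substitution $(s,t,e_+,e_-,xy)\mapsto(is,-it,-ie_+,ie_-,-xy)$. A non-zero constant covariant has order $0$. It follows that every covariant of order at most $4$ is a polynomial in
\begin{gather*}
s^4,\quad t^4,\quad J=st,\qquad A=s^2xy,\quad A'=t^2xy,\\
f,\quad g,\quad f'=s^3e_-,\quad g'=t^3e_+,\qquad \Theta=st\,x^2y^2 .
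\end{gather*}
We have $(e_+,e_-)_2=0$, and we rescale the transvectants so that
$$(e_+,e_-)_1=x^2y^2,\quad(e_\pm,e_\pm)_2=\pm xy,\quad(e_+,e_-)_3=1,\quad(xy,e_\pm)_1=e_\mp .$$
These formulas show that the listed expressions are covariants. The covariants of a system of cubics are generated by those of order at most $4$ \cite{GY}. So our list generates all covariants of $X$.

The line bundle $\F_2$ is generated by $A$ and $A'$. By symmetry it suffices to study the open subscheme where $A$ generates. There $A'=\lambda A$, and first transvectants with $f$ and $g$ give $Jg=\lambda f'$ and $g'=\lambda Jf$. Hence the rank two bundle $\F_3$ is generated by $f$, $g$ and $f'=(A,f)_1$. So $f$ vanishes in no fibre, and locally either $f,f'$ or $f,g$ is a basis.

Where $f,f'$ is a basis, the subschemes are graphs $g=\alpha f+\gamma f'$ over the fibres of the discriminant $s^4$ of $f$. The moment map is $(f,g)_2=\alpha A$. So this chart is a plane with coordinates $s^4$ and $\gamma=t/s^3$.

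Where $f,g$ is a basis, write $f'=\alpha f+\beta g$. The identity $(f,f')_2=0$ gives $\alpha=0$, and then $J=\lambda\beta$. Furthermore
\begin{gather*}
s^4=(f,f')_3=\beta J,\qquad t^4=(g',g)_3=\lambda J^2,\qquad A^2=(f,f')_1=\beta\Theta,\\
4A\Theta=Jf^2-f'g=Jf^2-\beta g^2,\qquad 4\Theta^2=A'f^2-Ag^2=(\lambda f^2-g^2)A .
\end{gather*}
These rules express every covariant through the monomials $f^ig^j$, $f^ig^jA$, $f^ig^j\Theta$, with coefficients that are fixed polynomials in $\lambda$ and $\beta$. By \eqref{series} the monomials form a basis of $\bigoplus\F_d$. Thus a family in this chart is determined by $\lambda$ and $\beta$, that is, $(\lambda,\beta)$ is a monomorphism to $\A^2$. Lemma \ref{lattice} with $R=\C[t^2/s^2,s^3/t]$ provides a section, so it is an isomorphism.

These two charts and their mirror images are the four toric charts of the minimal resolution of $\Spec\C[s^4,st,t^4]$.
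\end{proof}

\subsection{Quartic forms}

We regard $V_4$ as the $SO_3$-module of traceless symmetric $3\times3$ matrices. Then $X$ is the variety of commuting pairs $(A,B)$, and the orbits of diagonal pairs are dense in it. The character of the quaternion group on $V_d$ gives $h(V_{4k})=k+1$ and $h(V_{4k-2})=k-1$.

The next proof follows Kostant's use of the Casimir operator for the equations of highest weight orbits.

\begin{lem}\label{casimir}
The Hilbert function of the scheme $Z_0=\{A^2=AB=B^2=0\}$ is at most $h$.
\end{lem}

\begin{proof}
The ideal of $Z_0$ is generated by the coefficients of all quadratic covariants of order at most $4$. Hence $\C[Z_0]_k$ is dual to $(P\otimes(\C^2)^{\otimes k})^{S_k}$, where $P\subset V_4^{\otimes k}$ consists of the tensors which lie in $V_8\oplus V_6$ in every pair of factors.

Let $\Omega$ be the Casimir operator, acting on $V_{2j}$ by $j(j+1)$. On $V_8\oplus V_6\subset V_4^{\otimes2}$ it equals $16+4\tau$, where $\tau$ is the transposition. So on $P$ we have
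$$\Omega=\sum_{i<j}(16+4\tau_{ij})-6k(k-2).$$
On the $S_k$-isotypic component of type $(k-m,m)$, the sum of all transpositions acts by $\binom k2-m(k-m+1)$. If $V_{4k-2c}$ occurs in this component of $P$, we obtain
$$c(4k+1-c)=4m(k-m+1).$$
Here $m\leq c\leq2k$, because the highest weight in the Schur module $S^{(k-m,m)}V_4$ is $4k-2m$. The left side increases with $c$, and for $c=m\geq2$ it already exceeds the right side. For $m\leq1$ the only solution is $c=m$. Hence $\C[Z_0]_k$ contains at most $k+1$ copies of $V_{4k}$, at most $k-1$ copies of $V_{4k-2}$, and nothing else.
\end{proof}

\begin{prop}
For $V=V_4$ we have $\HH(X)\cong\Hilb^3_0(\C^2)$.
\end{prop}

\begin{proof}
The covariants with values in all symmetric matrices give the rank three bundle $\mathcal A=\OO\oplus\F_4$. By the first fundamental theorem it is spanned by the monomials in $A$ and $B$. So it is a quotient algebra of $\OO[a,b]$, and it defines a morphism $\gamma\colon\HH(X)\to\Hilb^3(\C^2)$.

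Where $1,A,A^2$ is a basis of $\mathcal A$, the subschemes are the graphs $B=\alpha A+\beta(A^2-\frac13\tr A^2)$ over the fibres of $(\tr A^2,\tr A^3)$, with $\alpha,\beta$ arbitrary. By the Cayley--Hamilton theorem, $\gamma$ maps this chart isomorphically onto the chart of $\Hilb^3_0(\C^2)$ where $1,a,a^2$ is a basis. The same holds for every linear combination of $A$ and $B$. This covers all points with curvilinear image.

At any other point $Z$ we have $\mathcal A=\C[a,b]/(a-a_0,b-b_0)^2$. Since $A$ and $B$ are traceless, $a_0=b_0=0$. So $Z\subset Z_0$, and $Z=Z_0$ by Lemma \ref{casimir}. This point does occur and lies in $\MM(X)$, as it is the limit of $tZ'$ for $t\to0$ when $\gamma(Z')$ consists of three non-collinear points. A first order deformation of $Z_0$ with constant $\mathcal A$ satisfies the equations of $Z_0$ and is therefore trivial. So $\gamma$ is unramified at $Z_0$.

It remains to see that the barycentre vanishes in a neighbourhood of $Z_0$. On diagonal matrices $C,C'$, the first transvectant of the traceless parts is a fixed sextic times $\det(1,C,C')$. Since $\tr A=0$, this gives the identity
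$$(A^2,B)_1+(A,AB)_1=0\quad\text{on }X .$$
Near $Z_0$ the elements $1,A,B$ form a basis of $\mathcal A$. There the left side equals $\tr_{\mathcal A}(A)\cdot(A,B)_1$, where $\tr_{\mathcal A}$ is the trace of multiplication in $\mathcal A$. The covariant $(A,B)_1$ is non-zero on $Z_0$, so it generates the line bundle $\F_6$ near $Z_0$. Hence $\tr_{\mathcal A}(A)=0$, and likewise $\tr_{\mathcal A}(B)=0$.

So $\gamma$ maps to the smooth fourfold $\Hilb^3_0(\C^2)$, and the tangent space at $Z_0$ has dimension at most $4=\dim\MM(X)$. Thus $\HH(X)$ is smooth, and $\gamma$ is \'etale and bijective.
\end{proof}

\section{Determination of the smooth orbit components}\label{smoothM}

Write $\MM=\MM(X)$. Its singular locus is closed and stable under scaling, and $\eta$ is proper. So it suffices to prove smoothness at the points $Z\in\MM$ with homogeneous ideal.

We identify $V_2$ with $\mathfrak{sl}(V_1)$ by letting $pq$ act as $z\mapsto(p,z)_1q+(q,z)_1p$. The first fundamental theorem describes the covariants of linear forms $p_i$ and quadratic forms $u_j$. They are generated by
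\begin{equation}\label{fft}
(p_i,\omega p_j)_1,\quad\tr\omega,\qquad\omega p_i,\qquad u_j,\quad[u_i,u_j],
\end{equation}
where $\omega$ runs through the words in the $u_j$.

\subsection{Several quadratic forms}

We use the following theorem of Lehn and Terpereau \cite{LT}: for $SO_3$ acting on $3V_2$, the orbit component $\MM(3V_2)$ is smooth. Its proof uses computer algebra. We do not need it for Theorem \ref{main}.

\begin{prop}\label{kV2}
For $V=kV_2$ with $k\geq2$, the orbit component is smooth.
\end{prop}

\begin{proof}
Write $W=V_2\otimes E$, where $E$ has a symplectic form $\sigma$. By \eqref{fft}, the coordinates span a subspace of dimension $2$ or $3$ in the fibre of $\F_2$ at $Z$. Accordingly $\F_2$ has a local basis $u_1,u_2,u_3$, where $u_1,u_2$ are coordinates and $u_3$ is $[u_1,u_2]$ or a third coordinate. The nearby subschemes are graphs $\sum u_i\otimes\alpha_i$ over subschemes of $2V_2$ or $3V_2$, and
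$$\mu=\sum_{i<j}\sigma(\alpha_i,\alpha_j)[u_i,u_j].$$
On a regular orbit the $u_i$ form a basis of $\mathfrak{sl}_2$, and so do their brackets. Hence $\MM$ is locally the product of $\MM(2V_2)=\A^3$ or $\MM(3V_2)$ with the locus $\sigma(\alpha_i,\alpha_j)=0$.

In the case of three coordinates this locus is open in $\Grass_{iso}(3,E)$. In the other case $\alpha_3=0$ at $Z$, and the $\alpha_i$ vary in translates of a complement $E'$ of the isotropic plane $\langle\alpha_1,\alpha_2\rangle$. The forms $\sigma(\alpha_1,\cdot)$ and $\sigma(\alpha_2,\cdot)$ are independent on $E'$. So the three equations have independent differentials.
\end{proof}

\subsection{Linear forms and one quadratic form}

\begin{prop}\label{mV1V2}
For $V=mV_1\oplus V_2$ with $m\geq1$, the orbit component is smooth.
\end{prop}

\begin{proof}
In the notation of Section \ref{linear}, a point of $W$ is a triple $(M,u,v)\in(V_1\otimes E)\oplus2V_2$, and $\mu=Q(M)+[u,v]$. By \eqref{fft}, the bundle $\F_1$ is generated from the coordinates of $M$ by the action of $u$ and $v$. The algebra $\bigoplus\F_d$ is generated by $\F_1$, $u$ and $v$. For a local basis $p,q$ of $\F_1$ we write
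$$M=p\otimes\alpha+q\otimes\beta,\qquad\delta=(p,q)_1 .$$
Identities on $\MM$ may be checked on regular orbits, where $\delta\neq0$ and $S^2\F_1\to\F_2$ is bijective. If $u$ and $v$ are linearly dependent on $Z$, a unimodular substitution makes $v=0$ on $Z$. This leaves three cases.

\vspace{1ex}
\noindent\textbf{First case: $v=0$ on $Z$, and the coordinates span only a line in $\F_1$ at $Z$.}

Take a coordinate $p$ spanning this line and put $q=up$. The nearby subschemes are graphs over the fibres of $(\delta,\Delta)\colon V_1\oplus V_2\to\A^2$, where $u\circ u=\Delta\cdot\mathrm{id}$. Since $2\delta u=\Delta p^2-q^2$, the elements $u,p^2,pq$ form a basis of $\F_2$. With $v=v_0u+v_1p^2+v_2pq$ we find
$$\mu=\bigl((\alpha,\alpha)+\Delta v_2\bigr)p^2+2\bigl((\alpha,\beta)+v_1\bigr)pq+\bigl((\beta,\beta)+v_2\bigr)q^2 .$$
The three coefficients do not involve $\delta$, so their vanishing defines $\MM$. After eliminating $v_1$ and $v_2$ there remains the equation $(\alpha,\alpha)=\Delta(\beta,\beta)$. Here $\alpha$ runs through an affine chart of $\PP(E)$, and $\Delta=0$ at $Z$. The quadric in $\PP(E)$ is smooth, so $\MM$ is smooth at $Z$.

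\vspace{1ex}
\noindent\textbf{Second case: $v=0$ on $Z$, and two coordinates $p,q$ form a basis of $\F_1$.}

The four generators $u,p^2,pq,q^2$ of $\F_2$ satisfy one relation $\varepsilon u=n$ with $n\in S^2\F_1$. Normalise one of its four coefficients to be $1$. The other three generators then form a basis, in which we write $v=v_0u+v'$ with $v'\in S^2\F_1$.

The element $n$ acts on $\F_1$ by a matrix $\delta\hat n$, where $\hat n$ depends linearly and injectively on the coefficients of $n$. If $\hat u$ is the matrix of $u$, then $\varepsilon\hat u=\delta\hat n$. Hence $(\delta,\hat u)=\kappa(\varepsilon,\hat n)$ for a regular function $\kappa$, and $\mu=0$ becomes
$$Q(M)+\kappa\,\hat n\cdot v'=0\quad\text{in }S^2\F_1 .$$
Let $S$ be the scheme defined by these three equations in the variables $(\varepsilon:n)$, $\kappa$, the three coefficients of $v$, and $\langle\alpha,\beta\rangle\in\Grass(2,E)$. At $Z$ the plane $\langle\alpha,\beta\rangle$ is isotropic, so $Q(M)$ is a submersion on the Grassmannian there. Thus $S$ is smooth over the other seven variables at the image of $Z$. Let $R$ be its local ring at this point.

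Conversely, choose linear forms $p,q$ over the fraction field of $R$ with $(p,q)_1=\kappa\varepsilon$, and define $M,u,v$ by the formulas above. This is a regular point of $X$. By \eqref{fft}, the algebra $\bigoplus\Lambda_d$ is a quotient of $R[p,q,u]/(\varepsilon u-n)$, which is free of rank $d+1$ in order $d$. Lemma \ref{lattice} gives a local inverse to $\MM\to S$.

\vspace{1ex}
\noindent\textbf{Third case: $u$ and $v$ are linearly independent on $Z$.}

Near $Z$, the bundle $S^2\F_1$ maps onto the line bundle $\F_2/\langle u,v\rangle$. Let $\MM'$ be the space of bases $p,q$ of $\F_1$ such that $p^2,u,v$ is a basis of $\F_2$ and $pq\in\langle u,v\rangle$. It is smooth and surjective over a neighbourhood of $Z$, so it suffices to prove that $\MM'$ is smooth at the points over $Z$. On $\MM'$ we have
\begin{equation}\label{rel12}
pq=n_1,\qquad q^2=\ell p^2+n_2,
\end{equation}
where $n_1,n_2$ are linear combinations of $u,v$. Let $P$ be the $2\times2$ matrix of their coefficients. Taking the bracket gives $\det P\cdot[u,v]=2\delta(q^2+\ell p^2)$. So $\mu=0$ yields
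\begin{equation}\label{gram}
(\alpha,\beta)=0,\qquad(\alpha,\alpha)=\ell(\beta,\beta),\qquad2\delta=-(\beta,\beta)\det P .
\end{equation}
The matrices of $pq$ and $q^2-\ell p^2$ on $\F_1$ are $\delta$ times polynomials in $\ell$. By Cramer's rule, those of $u$ and $v$ are therefore $(\beta,\beta)$ times polynomials in $\ell$ and $P$.

We claim that the coordinates span $\F_1$ at $Z$. Otherwise they span a line $\langle z\rangle$ which is not stable under both $u$ and $v$. If $z^2\neq0$ in $\F_2$, we may take $p=z$ by homogeneity. Then $\beta=0$, so $u$ and $v$ act by zero, a contradiction. If $z^2=0$, choose $u'\in\langle u,v\rangle$ such that $z,u'z$ is a basis. Applying $u'$ twice to $z^2=0$ shows that $S^2\F_1\to\F_2$ vanishes at $Z$, again a contradiction. So $\alpha$ and $\beta$ are independent at $Z$, and homogeneity gives $P=0$ there.

Let $S$ be the scheme of all $(\alpha,\beta,\ell,P)$ with $\alpha,\beta$ independent which satisfy the first two equations of \eqref{gram}. The Gram matrix is a submersion on independent pairs, so $((\beta,\beta),\ell,P)\colon S\to\A^6$ is smooth. From \eqref{rel12} we obtain the relations
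\begin{equation}\label{rel34}
qn_1=\ell p^3+pn_2,\qquad n_1^2=\ell p^4+p^2n_2 .
\end{equation}
The first involves the five generators $p^3,pu,pv,qu,qv$ of the rank four bundle $\F_3$. The second involves the six products of $p^2,u,v$, which generate the rank five bundle $\F_4$. In both cases the relations form a line subbundle. Hence the ideals generated by the coefficients of either relation are invertible on $\MM'$.

Let $S'$ be the blow-up of $S$ in these two ideals. The first is $(\ell,n_1,n_2)$, where $n_i$ stands for its two coefficients. After blowing it up we write $(\ell,n_1,n_2)=e(\ell',n_1',n_2')$, and the second ideal becomes $e\cdot(e,\ell',n_2')$. Both centres are smooth. So $S'$ is smooth, and we have a morphism $\MM'\to S'$.

We construct its inverse at any point of $S'$ with $P=0$. Let $R$ be the local ring. Equations \eqref{rel12} and \eqref{gram} define a regular point of $X$ over its fraction field, and by \eqref{fft} the $R$-algebra $\bigoplus\Lambda_d$ is generated by $p,q,u,v$. It satisfies \eqref{rel12}, and also \eqref{rel34} divided by generators of the two coefficient ideals. Modulo the maximal ideal it is spanned over $\C[u,v]$ by $q$ and the powers of $p$, and
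$$pq=0,\qquad qn_1'=\ell'p^3+pn_2' .$$
Up to a linear change of $u,v$, there are three possibilities.
\begin{itemize}
\item If $\ell'\neq0$, it is spanned by $1,p,q,p^2$ over $\C[u,v]$.
\item If $\ell'=0$ and $n_2'=u$, it is spanned by $\C[u,v]$, $q\,\C[u,v]$ and $p\,\C[p,v]$.
\item If $\ell'=n_2'=0$ and $n_1'=u$, it is spanned by $q\,\C[v]$ and by $\C[p,u,v]$ modulo a non-zero relation of order $4$.
\end{itemize}
The corresponding generating series are
$$\frac{(1+z)^2}{(1-z^2)^2},\qquad\frac{1+z}{(1-z^2)^2}+\frac z{(1-z)(1-z^2)},\qquad\frac z{1-z^2}+\frac{1-z^4}{(1-z)(1-z^2)^2},$$
and each equals $(1-z)^{-2}$. By Nakayama's lemma $\Lambda_d$ has $d+1$ generators, and Lemma \ref{lattice} gives the inverse.
\end{proof}

\section{Singularities in the remaining cases}\label{sing}

In this section $V\neq V_2,V_3,V_4$, so the general orbit in $X$ is regular.

\subsection{Reduction to slices and submodules}

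\begin{lem}\label{slice}
Let $N$ be the slice at a closed orbit in $V$. If $\MM(X_N)$ is singular, so is $\MM(X)$. If $\HH(X_N)$ has a further component which meets $\MM(X_N)$, then $\HH(X)$ is reducible and singular.
\end{lem}

\begin{proof}
Since $h(\C)=1$, the quotient of a family is its base. So by \eqref{luna} the Hilbert scheme of $G\times^HX_S$ is $\HH(X)\times_{X\red G}X_S\red H$, which is \'etale over $\HH(X)$. The map $Z\mapsto G\times^HZ$ identifies $\HH(X_S)$ with an open and closed subscheme of it, and regular orbits correspond to regular orbits. Finally, scaling moves any point of $\HH(X_N)$ into the open subscheme $\HH(X_S)$.
\end{proof}

We will repeatedly use a standard fact. If a reductive group $\Gamma$ acts on a smooth scheme, then the fixed locus is smooth, and the representation of $\Gamma$ on the tangent space of the scheme is locally constant along it.

In the next two lemmas, $Y$ is an $H$-module $W$ or the zero fibre of a moment map on $W$, and $\Gamma$ is a reductive group of $H$-linear automorphisms of $W$ preserving $Y$.

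\begin{lem}\label{sub}
If $Y^\Gamma$ contains a regular point and $\MM(Y^\Gamma)$ is singular, then $\MM(Y)$ is singular.
\end{lem}

\begin{proof}
At a regular orbit $Hw\subset Y^\Gamma$, both $\HH(Y^\Gamma)$ and $\HH(Y)^\Gamma$ are smooth with tangent space $(T_wY)^\Gamma/\mathfrak hw$. So $\MM(Y^\Gamma)$ is a union of irreducible components of $\MM(Y)^\Gamma$.
\end{proof}

As long as regular points remain, we may thus replace $V$ or $N$ by a submodule. Scaling $N^*$ lets us replace $X_N$ by $N$. For finite $H$ we have $X_N=N\oplus N^*$, and we may pass to any submodule of it.

\subsection{Toric singularities in fixed loci}

The following criterion carries the toric description of orbit components for abelian groups \cite{Ch,To} over to fixed loci for other groups.

\begin{lem}\label{toric}
Let $\theta\colon\Gamma\to H$ be a homomorphism and put $L=\{w\in W\mid\gamma w=\theta(\gamma)w\text{ for all }\gamma\in\Gamma\}$. Assume that $L\subset Y$ and that the generic point $w$ of $L$ is regular. Let $R\subset\C(L)$ be a finitely generated algebra such that
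\begin{enumerate}
\item $\dim R=\dim L-\dim C$, where $C$ is the centraliser of $\theta(\Gamma)$ in $H$;
\item $\Lambda(\C)=R$, and every $\Lambda(U)$ has a basis consisting of values of covariants;
\item $R$ is generated by coefficients of values of covariants in these bases.
\end{enumerate}
Then $\Spec R\to\MM(Y)$ maps singular points to singular points.
\end{lem}

\begin{proof}
The morphism exists by Lemma \ref{lattice} and lands in $\MM(Y)^\Gamma$. The coefficients in (3) are pull-backs of local functions on $\HH(Y)$, so it is unramified. At a general point of the image, the tangent space of $\MM(Y)^\Gamma$ is $L/\mathfrak cw$, of dimension $\dim R$. If $\MM(Y)$ is smooth at the image of $z\in\Spec R$, then $\MM(Y)^\Gamma$ is smooth of the same dimension there. Hence $\dim T_z\Spec R\leq\dim R$.
\end{proof}

In the applications the values of covariants on $L$ are spanned by monomials, and (3) says that each generator of $R$ is the quotient of such a monomial by a basis monomial. We call the threefold $z_1z_2=z_3z_4$ the \emph{quadric cone}.

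\subsection*{Application to finite stabilisers}

\begin{prop}\label{finite}
The orbit component $\MM(X)$ is singular in the following cases:
\begin{enumerate}
\item $V$ contains $V_n$ with $n\geq5$ odd, and $V$ is not of the form $V_5\oplus mV_1$, $m\geq0$;
\item all summands of $V$ have even degree, and one has degree $n\geq8$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The form $v=(xy)^{(n-5)/2}(x^5+y^5)$ is stable. Its stabiliser does not contain $-1$, so it is cyclic, and hence it is the subgroup of order $5$ of $T$. The weights of $V$ include $\pm1$ and at least two pairs congruent to $\pm2$ modulo $5$. Only one such pair lies in $\mathfrak gv$. So $N$ contains the sum of the four non-trivial characters, with coordinates $a_1,\dots,a_4$.

Apply Lemma \ref{toric} to this sum, with $\Gamma=1$ and $R=\C[a_ia_j/a_{i+j}]$, where $i,j\in\ZZ/5$ and $a_0=1$. The modules $\Lambda$ are the $Ra_i$. The ring $R$ is positively graded of dimension $4$ and has eight independent elements of degree one. So it is singular. (This singularity is known, compare \cite{To}.)

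(2) The form $v=(xy)^{(n-8)/2}(x^8+y^8)$ is stable, and its stabiliser in $G/K$ is dihedral of order $8$. Let $r$ be a rotation of order $4$ and $\rho$ the irreducible module of dimension two. Let $\chi_1,\chi_2$ be the characters with value $-1$ at $r$. Then $\mathfrak g=\rho\oplus\chi_1\chi_2$. The weights $\pm2,\pm6$ of $V_n$ give $2\rho$, and the weights $\pm4$ give $\chi_1\oplus\chi_2$. So $N\oplus N^*$ contains $2\rho\oplus\chi_1\oplus\chi_2$.

Let $\Gamma$ be generated by the scalars $(i,-i,-1,-1)$ on these four summands, and let $\theta$ send this generator to $r$. Then $L$ has coordinates $a,a',b_1,b_2$, of weights $1,-1,2,2$ modulo $4$. Put
$$R=\C\Bigl[\frac{a^2}{b_1},\frac{a^2}{b_2},\frac{a'^2}{b_1},\frac{a'^2}{b_2},\frac{b_1b_2}{aa'}\Bigr].$$
This is the product of the quadric cone and a line. It contains $aa'$, $b_ja/a'$, $b_ja'/a$ and $b_ib_j$. Hence the monomials of weights $0,1,-1$ lie in $R$, $Ra$, $Ra'$, respectively. In particular the two projections to $\rho$ give a basis of $\Lambda(\rho)$. It also follows that a monomial involving $a$ or $a'$ lies in $Raa'$ if its weight is $0$, and in $Ra^2+Ra'^2$ if its weight is $2$. Therefore $\Lambda(\chi_j)=Rb_j$ and $\Lambda(\chi_1\chi_2)=Raa'$, where $aa'$ is the value of the determinant. Since $S^2\rho$ contains $\chi_1$ and $\chi_2$, condition (3) of Lemma \ref{toric} holds as well.

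In both cases Lemmas \ref{sub} and \ref{slice} conclude the proof.
\end{proof}

\subsection*{Application to stabilisers of dimension one}

For even $n$ the form $(xy)^{n/2}\in V_n$ has a closed orbit. Its stabiliser is $T$ if $n\equiv2\bmod4$, and the normaliser $N_G(T)$ if $4\mid n$. The weights of the slice are those of $V$ with one pair $\pm2$ removed.

\begin{prop}\label{torus}
\begin{enumerate}
\item Let $V$ contain $V_n$ with $n\equiv2\bmod4$. If the weights of $T/K$ on the slice include $\pm k$ and $\pm l$ with $0<k<l$ coprime, then $\MM(X)$ is singular.
\item If $V$ contains $V_n$ with $4\mid n$ and a summand of odd degree, then $\MM(X)$ is singular.
\item For the two series in Theorem \ref{orbit}, the scheme $\HH(X)$ is reducible and singular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to treat $\C^4$ with coordinates $a,a',b,b'$ of weights $k,-k,l,-l$. We take $\Gamma=1$. Put $P=aa'$, $Q=bb'$, $D=b^ka'^l$, $e=\min(l-1,2)$ and
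$$R=\C\bigl[D/P^e,\ P^{e+1}/D,\ D/Q,\ PQ/D\bigr].$$
This is the quadric cone. It contains $P$ and $Q$, and also $Q/P$ if $l\geq3$.

Up to powers of $P$ and $Q$, the monomials of weight $d$ are the $m_{i,j}$ with $ki+lj=d$. Here $m_{i,j}$ means $a^ib^j$, with negative powers of $a,b$ replaced by positive powers of $a',b'$. Consecutive monomials have the ratio
$$\frac{m_{i-l,j+k}}{m_{i,j}}=\frac D{P^\alpha Q^\beta},$$
where $\alpha$ is the point of $[0,l]$ closest to $i$ and $\beta$ is the point of $[0,k]$ closest to $-j$. Along the sequence, $(\alpha,\beta)$ decreases from $(l,k)$ to $(0,0)$. The ratio lies in $R$ if $\beta=0$ and $\alpha\leq e$, or if $(\alpha,\beta)=(0,1)$. In all other cases its inverse lies in $R$. So one monomial of weight $d$ generates all the others over $R$.

In the sequence through $(i,j)=(\alpha,-\beta)$, all the other steps have type $(l,k)$ or $(0,0)$. So one of $m_{i,j}$ and $m_{i-l,j+k}$ is the generator. This proves condition (3) of Lemma \ref{toric}.

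(2) Let $H=N_G(T)$, let $\rho_d$ be its irreducible module with weights $\pm d$, and let $\mathrm{sgn}=\mathfrak h^*$ be its non-trivial character. It suffices to treat $N=\rho_1\oplus\rho_4$. Choose coordinates $(p,q,u,v)$ on $N\oplus N^*=2\rho_1\oplus2\rho_4$ such that
$$\mu=\langle p,p\rangle+\langle q,q\rangle+u\wedge v,$$
where $\langle\cdot,\cdot\rangle\colon\rho_1\times\rho_1\to\mathrm{sgn}$ is the equivariant pairing, which is symmetric.

We first apply Lemma \ref{toric} to $Y=N\oplus N^*$. Let $\Gamma\cong T$ act by the scalars $(t,t^{-1},t^4,t^{-4})$. Then $L$ is the space $\C^4$ of (1) with $(k,l)=(1,4)$, and we take the same ring $R$. The module $\Lambda(\rho_d)$ is the sum of the two cyclic modules of weights $\pm d$ found there. The module $\Lambda(\mathrm{sgn})$ is generated by the non-constant monomials of weight zero, hence by $P$, $Q$, $D$ and $P^4Q/D$. So it equals $RP$. Therefore the image $Z$ of the vertex is a singular point of $\MM(Y)$.

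At $Z$ the covariant $\langle p,q\rangle$, with value $P$, generates $\F(\mathrm{sgn})$. The covariant $\mu$ has value $Q$ and so vanishes on $Z$. Thus $Z\subset X_N$. The substitution $p\mapsto p+\lambda q$ changes $\mu$ into $\mu+2\lambda\langle p,q\rangle+\lambda^2\langle q,q\rangle$. Hence the induced map $\A^1\times\HH(X_N)\to\HH(Y)$ is \'etale at $(0,Z)$. It respects regular orbits, so $Z$ is a singular point of $\MM(X_N)$.

(3) Take the slice at $xy\in V_2$. Up to a trivial summand, $N\oplus N^*=F\oplus F^*$, where $\dim F\geq2$, the torus $T/K$ acts on $F$ with weight $1$, and $\mu$ is the pairing. By Lemma \ref{graph}, $\HH(F\oplus F^*)$ is the total space of $\OO(-1,-1)$ over $\PP(F)\times\PP(F^*)$. The equation $\mu=0$ cuts out the union of the zero section and the part over the incidence variety. The latter is $\MM(X_N)$, and Lemma \ref{slice} applies. (This local model is the case $Gl_1$ of \cite[Prop.~C]{Te2}.)
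\end{proof}

\subsection*{Application to two cubics and two quartics}

\begin{prop}\label{two}
For $V=2V_3$ and $V=2V_4$ the orbit component is singular.
\end{prop}

\begin{proof}
Let $n=3$ or $4$, and let $\zeta$ be a root of unity of order $4n-4$. Let $\Gamma$ be generated by the scalars $(\zeta^n,\zeta^{n-2},\zeta^{2-n},\zeta^{-n})$ on $(f_1,g_1,f_2,g_2)$. This generator changes $\mu$ into $-\mu$, and we send it to $\operatorname{diag}(\zeta,\zeta^{-1})\in T$. Then
$$L=\{(ax^n,\ bx^{n-1}y,\ cxy^{n-1},\ dy^n)\}\subset X .$$
The generic point of $L$ is regular, and the centraliser is $T$. Give $a,b,c,d$ the weights $n,n-2,2-n,-n$. A multihomogeneous covariant of order $o$ takes as its value a constant times a monomial of some weight $j$ times $x^{(o+j)/2}y^{(o-j)/2}$. If the constant is non-zero, we say that the monomial \emph{occurs} in order $o$. For $|j|\leq o$ and $j\equiv o\bmod 2$ (with $o$ even if $n=4$), we must find an occurring monomial of weight $j$ that generates the others over a suitable ring $R$.

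The first transvectant of any two of the four forms is non-zero. So a monomial of degree $\nu$ occurs in order $n\nu$, and also in order $n\nu-2$ if it involves at least two variables.

\vspace{1ex}
\noindent\textbf{Cubics.} Let $R$ be the quadric cone generated by
$$A=ac/b^2,\quad A'=b^3/a,\quad D=bd/c^2,\quad D'=c^3/d,\qquad AA'=bc=DD' .$$
Call $a^kb^l$, $b^kc^l$ and $c^kd^l$ standard. For $3\nu\geq|j|$ and $\nu\equiv j\bmod2$ there is exactly one standard monomial $m_{\nu,j}$ of degree $\nu$ and weight $j$. Every monomial of this degree and weight lies in $Rm_{\nu,j}$, since $ac=Ab^2$, $bd=Dc^2$ and $ad=ADbc$. Moreover $m_{\nu+2,j}/m_{\nu,j}$ is one of $A'$, $bc$, $D'$.

Let $\nu\equiv o\bmod2$ be minimal with $3\nu\geq o$, except that $\nu=3$ for $o=1$. Covariants of order $o$ have degree at least $\nu$, so all occurring monomials of weight $j$ lie in $Rm_{\nu,j}$. The monomial $m_{\nu,j}$ itself occurs if $o=3\nu$. If $o=3\nu-4$, it is divisible by $b^2$, $bc$ or $c^2$. These occur in order $2$, so $m_{\nu,j}$ occurs in order $o$. For $o=1$ the monomials $b^2c$ and $bc^2$ occur, because $(x^2,xy^2)_2\neq0$.

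If $o=3\nu-2$, then $m_{\nu,j}$ occurs unless it is $b^\nu$ or $c^\nu$. These do not occur, since $S^\nu V_3$ does not contain $V_{3\nu-2}$. All other monomials of weight $\nu$ and degree at least $\nu$ lie in $RAb^\nu$, and $Ab^\nu=ab^{\nu-2}c$ does occur. The weight $-\nu$ is symmetric.

Finally, $ac$ occurs in order $2$ and $b^3$ in order $3$, where the basis monomials of the same weights are $b^2$ and $a$. This exhibits $A$ and $A'$ as coefficients, and $D,D'$ follow by symmetry.

\vspace{1ex}
\noindent\textbf{Quartics.} Let $R$ be the quadric cone generated by
$$A=ac/b,\quad A'=b^2/(a^2d),\quad D=bd/c,\quad D'=c^2/(ad^2),\qquad AA'=bc/(ad)=DD' .$$
Now call $a^kd^l$, $a^kd^lb$ and $a^kd^lc$ standard. Every monomial is an $R$-multiple of a standard monomial of the same weight and at least the same degree. The standard monomials of a given weight have distinct degrees. Each is an $R$-multiple of the preceding one, because $ad=AD$, $ac=Ab$ and $bd=Dc$.

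Let $m$ be the standard monomial of weight $j$ whose degree $\nu$ is minimal subject to $4\nu\geq o$, and to $\nu\geq2$ if $o=2$. It suffices to show that $m$ occurs. If $4\mid j$, this follows from $(x^{4k},y^{4l})_r\neq0$ for $r\leq4\min(k,l)$. If $j\equiv2\bmod4$, standard monomials exist in every degree from $(|j|+2)/4$ on. So either $o=4\nu$, or $o=4\nu-2$ and $m$ involves two variables, or $o=2$ and $m\in\{ac,bd\}$. In the last case we use $(x^4,xy^3)_3\neq0$.

Finally, $ac$ occurs in order $4$ and $b^2$ in order $8$, where the basis monomials of the same weights are $b$ and $a^2d$. So $A$ and $A'$, and by symmetry $D$ and $D'$, are coefficients.

In both cases Lemma \ref{toric} applies.
\end{proof}

\subsection{Jumps of the tangent representation}

In the last two cases we use a group $\C^*$ whose representation on the tangent space is not constant along a connected set of fixed points.

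\begin{prop}\label{V1Vn}
For $V=V_1\oplus V_n$ with $n\geq3$ odd, the orbit component is singular.
\end{prop}

\begin{proof}
Let $R=\C[r,u]$ and consider the regular point $(p,f)=(x,\ ry^n+ux^{n-1}y)$ of $V$ over $\Bbbk=\C(r,u)$. Let $B\subset\Bbbk[x,y]$ be the $R[x,f]$-module generated by $1,ry,\dots,ry^{n-1}$. It is a ring, because
$$r^2y^{n+i}=ry^if-ux^{n-1}\cdot ry^{i+1}\qquad(0\leq i\leq n-2).$$
(This is a graded version of the ring attached to a binary form in \cite{BM}.) As an $R[x]$-module, $B$ has one generator in each order, and none of them is divisible by $x$. So $B_d$ is free of rank $d+1$, and $B\cap x\Bbbk[x,y]=xB$.

The ring $B$ is stable under $\partial_y$. By Euler's relation, $x^j(\varphi,\psi)_j$ is a linear combination of the products $\partial_y^i\varphi\cdot\partial_y^{j-i}\psi$. Hence $B$ is closed under transvectants. It is generated over $R$ by the covariants $p$ and $\partial_y^if$. So $B_d=\Lambda_d$, and Lemma \ref{lattice} gives a family over $\Spec R$.

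The graphs over this family in $V\oplus V^*$ are given by $q\in B_1$ and
$$g=\gamma_0f+\sum_{j=1}^{n-1}\gamma_j\,rx^jy^{n-j}+\gamma_nx^n\in B_n .$$
Consider the equation $\mu=pq+(f,g)_{n-1}=0$ in $B_2=\langle x^2,rxy,ry^2\rangle$. Its first two components determine $q$. Since $n-1$ is even, the third component is a non-zero constant times
$$2u\gamma_0+r\gamma_{n-1}.$$
This hypersurface in $\Spec R\times\A^{n+1}$ is irreducible, so it maps to $\MM(X)$. Its fibre over $r=u=0$ is a vector space of dimension $n+1$.

Let $\C^*$ scale $V^*$. It fixes the image of $\Spec R$ in $\MM(X)$. At the image of the origin, the tangent space of $\MM(X)$ contains $n+1$ independent vectors of weight one. At a general point of the image, the space of weight one has dimension $\dim V-3=n$. So $\MM(X)$ is not smooth.
\end{proof}

\begin{prop}\label{V5}
For $V=V_5$ the scheme $\HH(X)$ is singular.
\end{prop}

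\begin{proof}
Consider the regular point $w=(f,g)=(ax^5,bx^2y^3)$ of $X$ and the ring $R=\C[ab^5]$. The value at $w$ of a covariant of bidegree $(k,l)$ is $a^kb^l$ times a form of weight $5k-l$. The monomials $a^kb^l$ of one weight differ by powers of $ab^5$. So Lemma \ref{lattice} gives a curve $\Spec R\to\HH(X)$. It is fixed pointwise by the group $\Gamma=\{(t^5,t^{-1})\}$ which scales $(f,g)$.

At a general point of the curve the tangent space is $\ker d\mu_w/\mathfrak gw$. We combine the action of $\Gamma$ with that of $T$ so that it fixes $w$. Then the weights on $W$ are $0,2,\dots,10$ and $-6,-4,\dots,4$. Those on $\mathfrak g$ are $-2,0,2$, and those on the target of $\mu$ are $2,4,6$. So the weights of the tangent space are
\begin{equation}\label{weights}
-6,\ -4,\ 0,\ 4,\ 8,\ 10 .
\end{equation}

Let $Z$ be the image of $0\in\Spec R$, with bigraded ideal $I\subset\C[X]$, and let $\mathfrak m$ be the ideal of the origin. We construct a tangent vector of weight $\pm2$ at $Z$. The module $V_d$ occurs in $\C[Z]_{(k,l)}$ at most once. It occurs exactly when $(k,l)$ is the least bidegree of weight $5k-l$ in which a covariant of order $d$ is non-zero at $w$.

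The covariants $c_6=(g,g)_2$ and $c_2=(g,g)_4$ are non-zero multiples of $x^2y^4$ and $y^2$. Hence the covariants
$$g^3,\quad gc_6,\quad(g,c_6)_1,\quad gc_2,\quad(g,c_2)_1,\quad(g,c_2)_2$$
of bidegree $(0,3)$ and orders $15,11,9,7,5,3$ are non-zero at $w$. So are the covariants $(f,c_6)_r$, $1\leq r\leq4$, of bidegree $(1,2)$ and orders $9,7,5,3$.

Let $\Sigma\subset\C[Z]$ be the copy of $V_4$ of weight $-2$. Its bidegree is $(k,5k+2)$ with $k\geq1$, since $S^2V_5$ does not contain $V_4$. Its products with linear functions have bidegree $(k,5k+3)$ or $(k+1,5k+2)$, of weight $\mp3$. So they can only contain $V_3,V_5,V_7,V_9$. For these modules and weights the least bidegrees are $(0,3)$ and $(1,2)$. Hence $\mathfrak m\Sigma=0$.

The six modules of bidegree $(0,3)$ above have total dimension $56=\dim S^3V_5$. Thus $I_{(0,3)}=0$, and so $(\mathfrak mI)_{(0,4)}=0$. Since $V_4$ occurs twice in $S^4V_5$, it occurs in $(I/\mathfrak mI)_{(0,4)}$. The composition
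$$I\longrightarrow(I/\mathfrak mI)_{(0,4)}\longrightarrow V_4\cong\Sigma\subset\C[Z]$$
is a non-zero element of $\Hom^G_{\C[X]}(I,\C[Z])$. It changes the weight $5k-l$ from $-4$ to $-2$. Neither $2$ nor $-2$ appears in \eqref{weights}, so $\HH(X)$ is singular at $Z$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{orbit}]
The listed orbit components are smooth by Sections \ref{smoothH} and \ref{smoothM}, and the reducibility is Proposition \ref{torus}(3). Let $V\neq V_5$ be a module which is not listed.

Suppose first that all summands have even degree. If one has degree at least $8$, use Proposition \ref{finite}(2). If $V$ contains $V_6$ or $V_2\oplus V_4$, use Proposition \ref{torus}(1) with $(k,l)=(2,3)$ or $(1,2)$. Otherwise $V$ contains $2V_4$, and we use Proposition \ref{two} and Lemma \ref{sub}.

Suppose next that both parities occur. If some degree is divisible by $4$, use Proposition \ref{torus}(2). Otherwise use Proposition \ref{torus}(1) with $k=1$. A weight $l\geq2$ exists in the slice because $V\neq mV_1\oplus V_2$.

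Finally let all degrees be odd. If $V$ contains $V_1\oplus V_n$ with $n\geq3$, or $2V_3$, use Proposition \ref{V1Vn} or \ref{two} together with Lemma \ref{sub}. Every remaining module satisfies the assumption of Proposition \ref{finite}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed cases were determined in Section \ref{smoothH}. If $\HH(X)$ is smooth, so is its irreducible component $\MM(X)$. By Theorem \ref{orbit}, the only other candidates are therefore $mV_1\oplus V_2$, $kV_2$ and $V_5$. They are excluded by Propositions \ref{torus}(3) and \ref{V5}.
\end{proof}

\end{document}
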